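\documentclass[prd,nofootinbib,amsmath,amssymb,aps,10pt]{revtex4}
\allowdisplaybreaks[1]
\begin{document}

\title{The I-Q relation for rotating compact stars in $R^2$ gravity at second post-Newtonian order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the normalized $I$-$Q$ relation in closed form for $R^2$ gravity in the long-range regime, where the theory differs most from general relativity. The formula is complete through second post-Newtonian order at every fixed $J/M^2$ and has no fitted parameters. It holds for any smooth equation of state with nonzero surface density and for any Brans-Dicke coupling, general relativity included. The equation of state cancels from the first two orders and leaves one very small term in the third. In general relativity the formula agrees with published fits to about 2\% or better at $\bar Q=5$ and $10$, for spins up to $J/M^2=0.6$. In $R^2$ gravity it accounts for the deviations above 20\% found numerically, and shows that they tend to $7/9$ at low compactness. The deviations come from the strength of the scalar coupling, rather than from the vanishing of the scalar charge at infinity.
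\end{abstract}

\maketitle

\section{Introduction}

Compact stars probe gravity at curvatures far beyond those of the Solar System. A standard model for what may change there is $f(R)=R+aR^2$, which adds one massive scalar to general relativity (GR). Its effect on a star is hard to separate from the uncertainty in the equation of state (EOS), so relations that are insensitive to the EOS are especially useful.

Yagi and Yunes \cite{YY} found such relations among the moment of inertia $I$, the tidal Love number and the quadrupole moment $Q$. The relation between
\begin{equation}
\bar I=\frac{I}{M^3},\qquad \bar Q=-\frac{Q}{M^3\chi^2},\qquad \chi=\frac{J}{M^2}
\end{equation}
remains universal for rapid rotation \cite{PA,CDGS}. Spontaneous scalarization changes it by a few percent \cite{PB,DYSK}. By contrast, Doneva, Yazadjiev and Kokkotas \cite{DYK} computed models in $R^2$ gravity for four EOS and found that at large $a$ the relation moves by more than 20\%, while its EOS scatter stays near 1\%. They attributed the shift to the absence of a scalar charge. Other theories with a massive scalar were then studied in \cite{DY}.

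All these relativistic results are numerical. Analytic series exist in GR for the $I$-Love relation. Chan {\it et al.} \cite{CSLL} obtained one for incompressible stars, and its stationarity under a small compressibility was found in \cite{SCLL,CCL}. For the $I$-$Q$ relation the formulas derived from the field equations are, to our knowledge, Newtonian \cite{YY,SYY}. Even for incompressible stars in GR, the recent study \cite{Kyu} uses a numerical fit. The post-Newtonian (PN) Maclaurin spheroids \cite{Ch67,Bar,Pet} contain that special case implicitly, but they include neither compressibility nor a scalar field.

Our aim is to derive the $I$-$Q$ relation, with its dependence on the scalar coupling, the spin and the EOS, to an order that is useful for neutron stars. The idea of expanding self-bound stars in their compactness comes from \cite{CSLL,CCL}. We combine a 2PN solution of Hartle's slow-rotation problem \cite{Har,PB} with a 1PN solution at arbitrary rotation, based on the tensor virial method \cite{EFE}. Together they give all terms through 2PN order at fixed $\chi$. As usual in PN theory, we determine the coefficients exactly and do not address convergence.

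\section{Basic equations}

We use geometrical units and the Einstein-frame action
\begin{equation}
\frac{1}{16\pi}\int d^4x\sqrt{-g}\,\big[R-2(\partial\varphi)^2-V(\varphi)\big]+S_{\rm matter}[e^{2\alpha\varphi}g_{\mu\nu}] .
\end{equation}
We put $s=\alpha^2$, $\sigma=1+s$ and $\varphi=\alpha w$. GR is the case $s=0$. For $R^2$ gravity \cite{DYK}, $\alpha=-1/\sqrt3$ and $V=(1-e^{2\alpha\varphi})^2/(4a)\simeq2m^2\varphi^2$, where $m^2=1/(6a)$.

The star is a perfect fluid rotating rigidly with angular velocity $\Omega$, and $I=J/\Omega$. In terms of $H=\int_0^p dp/(\varepsilon+p)$, a smooth Jordan-frame EOS with surface density $\varepsilon_0>0$ has the expansion
\begin{equation}
\varepsilon=\varepsilon_0(1+\kappa H+\kappa_2H^2+\dots),\qquad p=\varepsilon_0\big(H+\tfrac12(1+\kappa)H^2+\dots\big).\label{eos}
\end{equation}
Here $\kappa$ is $d\varepsilon/dp$ at the surface. It is $0$ for incompressible matter and $3$ for the MIT bag model. We write $k=\sigma\kappa$.

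The metric is taken in the form
\begin{equation}
ds^2=-e^{2U}(dt+{\cal A}\,d\phi)^2+e^{-2U}\gamma_{ij}dx^idx^j .
\end{equation}
Define $(E,P)=4\pi e^{4sw-2U}(\varepsilon,p)$, the twist $\tau=e^{4U}{\rm curl}({\cal A}\,d\phi)$, and the velocity $W=\Omega e^{-2U}\partial_\phi/(1+\Omega{\cal A})$. All operators and norms refer to $\gamma$. For $V=0$ the standard reduction along $\partial_t$ \cite{ES} gives
\begin{align}
\Delta U&=E+3P+2(E+P)\frac{W^2}{1-W^2}-\tfrac12e^{-4U}\tau^2,\qquad \Delta w=E-3P,\label{fU}\\
{\rm curl}\,\tau&=4e^{2U}(E+P)\frac{W}{1-W^2},\label{fA}\\
R_{ij}(\gamma)&=2U_{,i}U_{,j}+2s\,w_{,i}w_{,j}+\tfrac12e^{-4U}\tau_i\tau_j-4P\gamma_{ij}+2(E+P)\frac{W_iW_j-W^2\gamma_{ij}}{1-W^2},\label{fR}\\
H&={\rm const}-U-sw-\ln(1+\Omega{\cal A})-\tfrac12\ln(1-W^2).\label{fH}
\end{align}
The moments are read from the terms $-M/r$ and $-QP_2(\cos\theta)/r^3$ in $U$, and from ${\cal A}\to2J\sin^2\theta/r$.

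These massless equations describe $R^2$ gravity when $1/m$ is much larger than the star. Indeed, for $r\ll1/m$ the potential contributes terms of order $m^2$. For $r\sim1/m$ the nonlinear terms are suppressed by $mM$, so
\begin{equation}
\varphi=-e^{-mr}\Big[\frac{\cal D}{r}+\frac{{\cal D}_2}{r^3}\big(1+mr+\tfrac13m^2r^2\big)P_2+\dots\Big].
\end{equation}
Where the two regions overlap, the only term linear in $m$ is the constant $m{\cal D}$. A constant shift of $\varphi$ just rescales all lengths and leaves $\bar I$, $\bar Q$ and $\chi$ unchanged. The potential also adds $-m^2\varphi^2$ to $\Delta U$. Integrating this source with weights $1$ and $r^2P_2$ gives
\begin{equation}
\delta M=-\tfrac12m{\cal D}^2,\qquad \delta Q=-\tfrac13m{\cal D}{\cal D}_2 .
\end{equation}
Hence, as $a\to\infty$, the moments measured at infinity tend to the Einstein-frame moments of the massless theory. For the value $a=10^4M_\odot^2$ used in \cite{DYK}, the relative corrections for a neutron star are of order $10^{-3}$. We set $V=0$ from now on.

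This limit may look surprising. In quasi-isotropic coordinates, with $\nu_2$ and $b$ the asymptotic coefficients of \cite{DYK}, the massless theory has \cite{DYSK}
\begin{equation}
Q=-\nu_2-\tfrac43\Big[b+\tfrac14+\frac{{\cal D}^2}{4M^2}\Big]M^3,\label{Qqi}
\end{equation}
whereas the massive theory has no ${\cal D}^2$ term. But $bM^2$ is the coefficient of $r^{-2}$ in a metric function that obeys a four-dimensional Poisson equation, and the potential adds $-2m^2\varphi^2$ to its source. This raises $bM^2$ by $m^2\int\varphi^2r^3dr\to{\cal D}^2/4$, which does not vanish with $m$. The missing term is therefore contained in $b$.

\section{Analytical results}

We use two combinations of the observables,
\begin{equation}
x=\sqrt{\frac{2}{5\bar I}},\qquad e^2=-\frac{2Q}{I}=\frac{2\chi^2\bar Q}{\bar I}.\label{xe}
\end{equation}
For a homogeneous Newtonian spheroid they are the compactness and the eccentricity. Since $\bar Q=O(1/x)$, a sequence with fixed $\chi$ has $e^2=O(x)$. To obtain $x\bar Q$ through order $x^2$ we thus need its 2PN term at $e=0$, and its Newtonian and 1PN terms as functions of $e^2$.

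\subsection{Slow rotation at 2PN order}

The spherical star has $\gamma=dr^2+\Sigma(r)(d\theta^2+\sin^2\theta\,d\phi^2)$. We choose the unit of length so that the surface is at $r=1$, and expand in $\eta=E(1^-)/3$. Let $u=U-U(1)$, $\tilde w=w-w(1)$ and $L=4s\tilde w-2u$, so that $H=-u-s\tilde w$. Equations \eqref{fU} and \eqref{fR} become
\begin{equation}
(\Sigma u')'=\Sigma(E+3P),\qquad(\Sigma w')'=\Sigma(E-3P),\qquad\Sigma''=2+8P\Sigma .
\end{equation}
We set $\kappa_2=0$ and restore it at the end. Introduce
\begin{equation}
y=1-r^2,\qquad F=\tfrac1{20}y(4+3y),\qquad d_j=1-2s+\tfrac12(k+j\sigma).
\end{equation}
Iteration gives, inside the star,
\begin{align}
u&=-\tfrac12\eta y-\eta^2d_3F,\qquad\tilde w=-\tfrac12\eta y-\eta^2d_{-3}F,\qquad\Sigma=r^2+\sigma\eta^2(r^4-\tfrac25r^6),\\
\frac{E+jP}{3\eta}&=1+\eta d_jy+\eta^2F\big[2d_3-4sd_{-3}+\tfrac12(k+j\sigma)(5-7s+k)\big]\nonumber\\
&\quad+\eta^2y^2\big[\tfrac12(1-2s)(1-2s+k+j\sigma)+\tfrac18j\sigma(\sigma+k)\big].
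\end{align}
Outside, $\Sigma=r^2+\sigma\eta^2(\frac85r-1)$, and $\Sigma u'=M$ and $\Sigma w'=N$ are constant. Thus $U(1)=-M+O(\eta^3)$. Integrating the sources, we find
\begin{align}
\frac M\eta&=1+\frac{5-s+k}{5}\eta+\frac{84-15s+9s^2+k(27-21s+2k)}{35}\eta^2,\label{M}\\
\Gamma\equiv\frac{M+sN}{\sigma\eta\,\Sigma(1)^2}&=1+\frac{5-7s+k}{5}\eta+\frac{42-147s+135s^2+k(27-39s+2k)}{35}\eta^2 .
\end{align}

At first order in $\Omega$ put ${\cal A}=\Omega e^{-4U(1)}f\sin^2\theta$, with $f=\omega\Sigma e^{-4u}$. Equation \eqref{fA} gives
\begin{equation}
(\Sigma^2e^{-4u}\omega')'=-4(E+P)\Sigma^2e^{-4u}(1-\omega).
\end{equation}
The regular decaying solution $\omega=\eta\omega_1+\eta^2\omega_2$ has $\omega_1=2-\frac65r^2$ inside and $\omega_1=\frac45r^{-3}$ outside. Inside, $\omega_2'=6(1+3s-k)(\frac15r-\frac17r^3)$, and matching gives $\omega_2(1)=\frac4{35}(6-3s+k)$. The moment of inertia is $I=e^{-4U(1)}\hat I$, where
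\begin{align}
\hat I&=\frac23\int_0^1(E+P)\Sigma^2e^{-4u}(1-\omega)\,dr\nonumber\\
&=\frac{2\eta}{5}\Big[1+\frac{k-1-3s}{7}\eta+\frac{363+412s+297s^2+k(89-155s+12k)}{315}\eta^2\Big].\label{I}
\end{align}

At second order in $\Omega$ only the $\ell=2$ sector is needed. We use the diagonal gauge. Let $h$, $g$, $2n$ and $2\zeta$ be the perturbations of $U$, $w$, $\ln\gamma_{rr}$ and $\ln\Sigma$, in units of $\Omega^2e^{-4U(1)}P_2/(2\sigma)$. The trace-free angular part and the $r\theta$ part of \eqref{fR} give
\begin{equation}
n=\tfrac43\sigma(E+P)\Sigma^2e^{-4u}-\tfrac13\sigma e^{4u}f'^2,\qquad
\zeta'=\frac{\Sigma'}{2\Sigma}n-2(u'h+sw'g)-\frac{2\sigma}{3\Sigma}e^{4u}ff' .\label{nz}
\end{equation}
Equations \eqref{fU} and \eqref{fH} give
\begin{align}
\frac{(\Sigma h')'-6h}{\Sigma}&=\delta(E+3P)+2n(E+3P)-(2\zeta'-n')u'\nonumber\\
&\quad-\tfrac83\sigma(E+P)\Sigma e^{-4u}-\tfrac23\sigma e^{4u}\Big(\frac{4f^2}{\Sigma^2}-\frac{f'^2}{\Sigma}\Big),\label{h}\\
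\frac{(\Sigma g')'-6g}{\Sigma}&=\delta(E-3P)+2n(E-3P)-(2\zeta'-n')w',\label{g}\\
\delta H&=-h-sg-\tfrac23\sigma\Sigma e^{-4u}(1-2\omega).
\end{align}
In the interior, with $\delta L=4sg-2h$, we have to the required order
\begin{equation}
\delta(E+jP)=(E+jP)\,\delta L+3\eta e^L\big[\kappa+j+j(1+\kappa)H\big]\delta H .
\end{equation}
The surface moves by $\xi=\delta H/(u'+sw')$, which adds $3\eta\xi\,\delta(r-1)$ to $\delta E$. If we define $\beta$ by $3\eta\Sigma(1)\xi=-5\beta$, the surface condition reads
\begin{equation}
\tfrac53\sigma\Gamma\beta=-\delta H(1).\label{surf}
\end{equation}

We now write \eqref{h} as $(r^2h')'-6h=-5\beta\delta(r-1)+r^2{\cal S}_h$, and \eqref{g} in the same way. Both sources are $O(\eta)$. Let $G=r^2$ for $r<1$ and $G=r^{-3}$ for $r>1$. The Green function of the left-hand side gives
\begin{equation}
h(1)=\beta-\frac15\int_0^\infty r^2G\,{\cal S}_h\,dr,\qquad
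q\equiv\lim_{r\to\infty}r^3h=\beta-\frac15\int_0^\infty r^4{\cal S}_h\,dr,\label{green}
\end{equation}
and likewise for $g(1)$. The quadrupole moment is $Q=-q\,\Omega^2e^{-4U(1)}/(2\sigma)$. Below, the subscripts $0,1,2$ on the perturbations denote the order in $\eta$.

At order $\eta^0$, Eq.~\eqref{surf} gives $\beta_0=1$. Then $h_0=g_0=G$, $\delta L_0=-2(1-2s)r^2$ and $\delta H_0=-\frac53\sigma r^2$.

At order $\eta$ the sources vanish outside. Inside they equal $A_hr^2$ and $A_gr^2$, with
\begin{equation}
A_h=-29-11s-5k,\qquad A_g=9+27s-5k .
\end{equation}
The interior solution is $h_1=\beta_1r^2+A_h(\frac1{14}r^4-\frac1{10}r^2)$, and likewise for $g_1$. Also $\delta H_1=-h_1-sg_1+\frac4{15}\sigma r^2(4+y)$. From \eqref{surf} and \eqref{green},
\begin{equation}
\beta_1=\frac{-100+82s-10k}{35},\qquad q_1=\frac{-71+93s-5k}{35}.\label{q1}
\end{equation}
Equation \eqref{nz} gives $(n_1,\zeta_1')=(4\sigma r^4,2\sigma r^3)$ inside and $(0,-2\sigma r^{-5})$ outside.

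At order $\eta^2$ the sources are
\begin{equation}
{\cal S}_{h,2}={\cal M}_3-8\sigma(d_1+2)r^2y+{\cal C}+{\cal T},\qquad{\cal S}_{g,2}={\cal M}_{-3}+{\cal C}.
\end{equation}
The terms other than ${\cal C}$ and ${\cal T}$ are confined to the star, with
\begin{equation}
{\cal M}_j=3\,\delta L_1+3d_jy\,\delta L_0+3(\kappa+j)\delta H_1+3\big[(\kappa+j)(1-2s)+\tfrac12j(\sigma+k)\big]y\,\delta H_0 .
\end{equation}
The term ${\cal T}$ comes from the last term of \eqref{h}, and ${\cal C}$ collects the contributions of $n$, $\zeta$ and $\Sigma-r^2$:
\begin{equation}
{\cal C}=-\sigma\delta(r-1)+2\sigma\begin{cases}\frac{104}5r^4-5r^2,&r<1,\\[2pt]8r^{-7}-\frac{36}5r^{-6},&r>1,\end{cases}\qquad
{\cal T}=2\sigma\begin{cases}\frac{144}{25}r^4-\frac{32}5r^2,&r<1,\\[2pt]-\frac{16}{25}r^{-6},&r>1.\end{cases}
\end{equation}
The delta function receives $-4\sigma$ from the jump of $n_1$ and $3\sigma$ from the jump of $h_0'$. The integrals of $({\cal C},{\cal T})$ are $\sigma(-\frac{265}{63},-\frac{64}{35})$ with weight $r^4$, and $\sigma(\frac{131}{63},-\frac{16}{21})$ with weight $r^2G$.

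Let $m_h$ and $m_g$ be the integrals of the remaining terms with weight $r^4$. Using $\int_0^1r^6y\,dr=\frac2{63}$ and $\int_0^1r^4(\frac1{14}r^4-\frac1{10}r^2)dr=-\frac2{315}$, we obtain
\begin{align}
m_h&=\frac{6017-12076s+3075s^2+k(1481-825s+60k)}{2205},\\
\frac{m_h+sm_g}{\sigma}&=\frac{6017-20982s+3045s^2+k(1481+145s+60k)}{2205}.
\end{align}
Equation \eqref{surf} at this order is
\begin{equation}
\tfrac23\beta_2+\tfrac53(\beta_1\Gamma_1+\Gamma_2)=-\frac15\Big[\frac{m_h+sm_g}{\sigma}+\frac{131\sigma}{63}-\frac{16}{21}\Big]+\frac23\Big[\frac{3\sigma}5-2\omega_2(1)\Big].
\end{equation}
Together with \eqref{green} it gives
\begin{align}
\beta_2&=\frac{23787-20292s-20475s^2-k(2379-6555s+90k)}{11025},\\
q_2&=\frac{31077+5091s-23550s^2-k(3860-7380s+150k)}{11025}.\label{q2}
\end{align}

It remains to eliminate $\eta$. By the definitions of $x$ and $\bar Q$,
\begin{equation}
\frac{8\sigma}{25}\,x\bar Q=q\,e^{6U(1)}\Big(\frac{2M}{5\hat I}\Big)^{5/2},\qquad \eta=x+\frac{15+3s-8k}{35}x^2+O(x^3).\label{comb}
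\end{equation}
By \eqref{M}, \eqref{I}, \eqref{q1} and \eqref{q2}, the logarithm of the first expression is
\begin{equation}
-\frac{181-113s}{35}\eta-\frac{73740-74171s+158781s^2+k(25770-16010s+15k)}{22050}\eta^2 .
\end{equation}
A nonzero $\kappa_2$ adds $\frac14\lambda y^2$ to $E/(3\eta)$ and $-5\lambda r^2y$ to both sources, where $\lambda=\kappa_2\sigma^2\eta^2$. The relative changes of $(M,\Gamma,\hat I,\beta,q)$ are then $\lambda(\frac2{35},\frac2{35},\frac2{63},-\frac6{63},-\frac4{63})$, and they cancel in \eqref{comb}. For every EOS \eqref{eos} we therefore have, at $e=0$,
\begin{equation}
\bar Q=\frac{25}{8\sigma x}\big[1-c_1x+c_2x^2+O(x^3)\big],\label{slow}
\end{equation}
where
\begin{equation}
c_1=\frac{181-113s}{35},\qquad c_2=\frac{172239-273247s-37758s^2+k(294-262s-15k)}{22050}.\label{c}
\end{equation}

\subsection{Rapid rotation at 1PN order}

Now let $e$ be finite and below the value $0.985$ at which the 1PN Maclaurin sequence is singular \cite{Ch67}. By \eqref{fR}, $\gamma$ is flat up to $O(x^2)$. We use cylindrical coordinates $(\rho,z)$ and put $v=\Omega\rho$ and ${\cal A}=\Omega\omega\rho^2$. The equations reduce to $\Delta U=4\pi\mu$ and, inside the star,
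\begin{align}
\mu&=\varepsilon_0\big[1+(\kappa+3)H+(4s-2)U+2v^2\big],\qquad\Delta(w-U)=-4\pi\varepsilon_0(6H+2v^2),\label{mu}\\
H&={\rm const}-\sigma U+\tfrac12v^2-s(w-U)-(\omega+2U)v^2+\tfrac14v^4 .\label{H1}
\end{align}
Here $M$ and $Q$ are the ordinary moments of $\mu$. The Komar integral for $J$ gives
\begin{equation}
I=\int\mu\rho^2(1-2H-v^2-4U-\omega)\,d^3x .\label{I1}
\end{equation}

Consider the homogeneous spheroid with the same mass and second moments as $\mu$. Call its semiaxes $r_e$ and $r_p$ and its eccentricity $e_*$, and put $C=M/r_e$. Then $Q=-Mr_e^2e_*^2/5$, and all 1PN terms may be evaluated on this spheroid. Define
\begin{equation}
S(e)=\frac{\arcsin e-e\sqrt{1-e^2}}{2e^3},\qquad B(e)=3S-\frac{\arcsin e}{e},\qquad Y(e)=\frac{B}{2e^2}.\label{SBY}
\end{equation}
At $e=0$ these equal $\frac13$, $0$ and $\frac1{15}$. With $X=\rho^2/r_e^2$, $Z=z^2/r_p^2$ and the argument $e_*$ understood, the classical interior potentials \cite{EFE} give
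\begin{align}
U&=-\tfrac32C\big[3S-B-SX-(S-B)Z\big],& v^2&=3\sigma CBX,\nonumber\\
\omega&=6C\big[S-\tfrac12(S+Y)X-(S-2Y)Z\big],& H&=\tfrac32\sigma C(S-B)(1-X-Z).
\end{align}
The volume averages of $X,Z,X^2,XZ,Z^2$ are $\frac25,\frac15,\frac8{35},\frac2{35},\frac3{35}$. Equation \eqref{I1} becomes
\begin{equation}
I=\tfrac25Mr_e^2(1+\iota C),\qquad\iota=\tfrac67\big[11S-7B-s(S+B)\big].\label{iota}
\end{equation}

To find $\Omega$, apply the divergence-free vector field ${\cal K}=\rho\partial_\rho-2z\partial_z$ to \eqref{H1} and integrate against $\mu$:
\begin{equation}
\int\mu v^2-\sigma\int\mu\,{\cal K}U=\int\mu\,{\cal K}H+s\int\mu\,{\cal K}(w-U)+\int\mu\,{\cal K}\big[(\omega+2U)v^2-\tfrac14v^4\big].\label{vir}
\end{equation}
Let $\Psi$ be the rate of change of the spheroid's potential when the spheroid is carried along ${\cal K}$. Applying $r_e\partial_{r_e}-2r_p\partial_{r_p}$ to $U$ at fixed $M$ gives, inside,
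\begin{equation}
\Psi=3C\big[B-3YX+(6Y-3B)Z\big].
\end{equation}
The Newtonian kernel is symmetric. So if $\mu_0$ is the density of the spheroid and $U_1$ is the potential of any density $\mu_1$, then $\int\mu_0{\cal K}U_1=\int\mu_1\Psi$.

Take first $\mu_1=\mu-\mu_0$, which consists of an $O(x)$ bulk part and a surface layer of thickness $O(x)$. The part of $\int\mu\,{\cal K}U$ linear in $\mu_1$ is $\int\mu_1({\cal K}U+\Psi)$, with $U$ the potential of the spheroid. The bracket is Lipschitz across the surface and is a quadratic polynomial inside. Since $\mu_1$ has zero mass and zero second moments, this part is of relative order $x^2$. The 1PN shape of the star is therefore not needed, and the left side of \eqref{vir} is $\frac25M(\Omega^2r_e^2-3\sigma CB)$.

On the right side, any function of $H$ in $\mu$ drops out of the first integral, because $H=0$ on the true surface. We integrate the rest by parts and use $\sigma{\cal K}U=v^2-{\cal K}H$, obtaining $-(8s+2)\sigma^{-1}\int\mu_0Hv^2$. By \eqref{mu} the second term is $-s\int\mu_0(6H+2v^2)\Psi$. In units of $3\sigma BC^2M/35$, the three terms are
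\begin{equation}
-12(1+4s)(S-B),\qquad-24s(3S-B-3Y),\qquad96B-72S-144Y-24\sigma B .
\end{equation}
Their sum gives
\begin{equation}
\Omega^2r_e^2=3\sigma CB\,(1+{\cal W}C),\qquad{\cal W}=\tfrac67\big[7B-7S-12Y+s(4B-10S+6Y)\big].\label{W}
\end{equation}
Finally, \eqref{xe} and \eqref{iota} imply $C=x(1+\frac12\iota x)$ and $e_*^2=e^2(1+\iota x)$. Substitution in $\bar Q=-QM/(I\Omega)^2$ yields
\begin{equation}
\bar Q=\frac{5\,[1-\Theta(e)x+O(x^2)]}{24\,\sigma Y(e)\,x},\qquad
\Theta=\Big(\frac52+\frac{e}{2Y}\frac{dY}{de}\Big)\iota+{\cal W}.\label{fast}
\end{equation}
One finds $\Theta(0)=(181-113s)/35=c_1$, so the two independent calculations agree where they overlap.

\subsection{The relation and its consequences}

Combining \eqref{slow} and \eqref{fast}, we reach the main result:
\begin{equation}
\boxed{\;\bar Q=\frac{5\,(1-c_1x+c_2x^2)}{24\,(1+s)\,Y(e)\,x}\,\Big[1-\big(\Theta(e)-c_1\big)x+O(x^3,e^2x^2)\Big].\;}\label{main}
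\end{equation}
At every fixed $\chi$ the remainder is $O(x^3)$. For $R^2$ gravity $s=\frac13$, and
\begin{equation}
c_1=\frac{86}{21},\qquad c_2=\frac{115442}{33075}+\frac{8\kappa(31-3\kappa)}{19845}.\label{cR2}
\end{equation}
All numbers below are evaluations of \eqref{main}, in the product form shown, or of published fits. We take $\kappa=0$ unless stated otherwise.

GR provides several checks. For $s=\kappa=0$ the usual compactness is $C_{\rm s}=\eta\Sigma(1)$, and \eqref{M} and \eqref{I} reproduce the series $\bar I=\frac25C_{\rm s}^{-2}(1+\frac67C_{\rm s}+\frac{106}{105}C_{\rm s}^2)$ of \cite{CSLL}. The fits of \cite{Kyu} for incompressible stars give $(\bar I,\bar Q)=(9.73,4.01)$ and $(41.18,17.91)$ at tidal deformabilities $\ln\Lambda=5$ and $10$. Equation \eqref{slow} gives $\bar Q=4.20$ and $17.95$. Both differences correspond to a term of about $-1.5x^3$ in the bracket, which is the first omitted order. Table~\ref{t1} compares \eqref{main} with the fit of \cite{CDGS} for rotating stars with realistic hadronic EOS.

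\begin{table}[h]
\caption{GR. For the given $\chi$ and $\bar Q$, the value of $\bar I$ is taken from Eq.~(6) and Table I of \cite{CDGS}. The last row should reproduce $\bar Q$.}\label{t1}
\begin{tabular}{l|ccc|ccc}
\hline
$\bar Q$&5&5&5&10&10&10\\
$\chi$&0&0.3&0.6&0&0.3&0.6\\
$\bar I$&11.39&12.21&14.61&21.36&23.16&28.39\\
Right side of \eqref{main}&5.09&5.10&5.08&10.02&10.05&10.05\\
\hline
\end{tabular}
\end{table}

We turn to $R^2$ gravity. Through 2PN order the EOS enters only through the last term of \eqref{cR2}. For $0\le\kappa\le10$ this term lies between $0$ and $0.033$, against $3.490$ for the first term. It changes \eqref{slow} by less than $0.3\%$ when $\bar Q\ge5$. A scalar coupling of order one thus shifts the relation strongly while preserving its universality.

Table~\ref{t2} gives the shift $\Delta I=\bar I_{R^2}/\bar I_{\rm GR}-1$ at fixed $\bar Q$ and $\chi$. It grows with $\bar Q$ and is somewhat smaller at rapid rotation. For slow rotation it passes 20\% near $\bar Q=12$. This agrees with the size and the trends reported in \cite{DYK}.

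\begin{table}[h]
\caption{Solutions of \eqref{main} for $s=0$ and $s=\frac13$.}\label{t2}
\begin{tabular}{l|ccc|ccc}
\hline
$\chi$&0&0&0&0.6&0.6&0.6\\
$\bar Q$&5&10&15&5&10&15\\
$\bar I_{\rm GR}$&11.2&21.3&33.2&14.5&28.3&44.1\\
$\bar I_{R^2}$&12.6&25.1&41.2&15.7&32.3&52.6\\
$\Delta I$&12\%&18\%&24\%&9\%&14\%&19\%\\
\hline
\end{tabular}
\end{table}

At low compactness \eqref{main} becomes $\bar I=\frac{128}{3125}(1+s)^2\bar Q^2$. Hence, in the long-range regime, for every EOS \eqref{eos} and every fixed $\chi$,
\begin{equation}
\lim_{\bar Q\to\infty}\Delta I=(1+s)^2-1=\frac79 .
\end{equation}
The reason is simple. Fluid elements attract each other with strength $1+s$, so the star flattens less at a given $\Omega$, while the moments at infinity carry no such factor.

\section{Conclusions}

Equation \eqref{main} gives the $I$-$Q$ relation of long-range $R^2$ gravity in closed form, through 2PN order at any fixed spin. Its case $s=0$ is the corresponding formula in GR. Other values of $s$ describe Brans-Dicke theories in terms of their Einstein-frame moments.

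Both numerical findings of \cite{DYK} at large $a$ follow from it. The relation is nearly universal because the EOS cancels at Newtonian and 1PN order and almost cancels at 2PN order. The deviation from GR exceeds 20\% for light neutron stars, and its limiting value is $7/9$. The explanation proposed in \cite{DYK} has to be revised, however. The scalar-charge term in \eqref{Qqi} is restored by the scalar cloud, and the size of the deviation is set by the coupling $\alpha^2$.

Three limitations should be kept in mind. The derivation assumes a nonzero surface density, so its use for hadronic stars rests on the numerically established universality, as illustrated by Table~\ref{t1}. The series loses accuracy for the most compact stars, with $\bar Q\lesssim4$. Finally, a scalar range comparable to the stellar radius, such as the case $a=2M_\odot^2$ of \cite{DYK}, is not covered.

For observations, \eqref{main} separates the effects of rotation and of modified gravity, which both raise $\bar I$ at fixed $\bar Q$. A measurement of $M$, $\Omega$, $I$ and $Q$ fixes $x$ and $e$, and leaves a single algebraic equation for the coupling $s$.

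\end{document}
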